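\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[colorlinks=false]{hyperref}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}

\numberwithin{equation}{section}

\def\bpartial{{\bar\partial}}
\def\C{{\mathbb C}}
\def\cO{{\mathcal O}}
\def\cM{{\mathcal M}}
\def\cD{{\mathcal D}}
\def\cU{{\mathcal U}}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\ev}{ev}

\begin{document}
\pagestyle{plain}

\title{Calabi--Yau metrics and special functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The potential of a Ricci-flat K\"ahler metric on a projective manifold is
compared with the functions defined by finite systems of polynomial
differential equations. It is such a function near every point if and only
if the metric is flat. So on a projective K3 surface or a quintic threefold,
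the potential is not given by any everywhere nonsingular finite expression in
elementary, elliptic, theta, hypergeometric or Painlev\'e functions. We also
prove that on a simply connected manifold, any finite formula must be singular
along a null complex hypersurface which meets the manifold. If $h^{1,1}=1$,
the same holds for the coefficients of the metric.
\end{abstract}

\maketitle

\section{Introduction}

On a projective manifold $X$ with vanishing first real Chern class, each
K\"ahler class contains exactly one Ricci-flat metric \cite{Y}. Take a
reference form
\begin{equation}\label{eqn:ref}
\omega_0=\sum_j t_j\, i\partial\bpartial\log\sum_k|s_{jk}|^2,\qquad t_j>0,
\end{equation}
where, for each $j$, the $s_{jk}$ are sections of a line bundle which embed
$X$. Such forms represent all K\"ahler classes in $NS(X)\otimes\mathbb R$,
hence all K\"ahler classes if $h^{2,0}=0$. The Ricci-flat metric $g$ in the
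class of $\omega_0$ has K\"ahler form
$$\omega=\omega_0+i\partial\bpartial\phi,$$
and we call $\phi$ its potential. On an abelian variety, $\phi$ can be written
with theta functions. When $g$ is not flat, no closed formula is known
\cite{Dou,BHJ}, and it is generally believed that there is none \cite{DLQ}.
In this paper we prove this for formulas which are nonsingular on $X$. The
result holds for every $X$, and the formula may use any special functions
defined by algebraic differential equations.

Write $x,\bar x$ for algebraic local coordinates on $X$ and their conjugates.
A real analytic function is \emph{Noetherian} at a point (see \cite{GK}) if it
is one of finitely many germs $f_1,\dots,f_r$, analytic at that point, whose
first derivatives are polynomials in $x,\bar x,f_1,\dots,f_r$. This class is
closed under the arithmetic operations (with nonvanishing denominators),
composition, and integration of closed one-forms. It contains $\exp$, $\log$,
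the error function, and the algebraic, elliptic, theta, modular, Bessel,
hypergeometric and Painlev\'e functions, at all points where their defining
equations are nonsingular.

\begin{thm}\label{thm:main}
The potential $\phi$ is Noetherian at every point of $X$ if and only if $g$ is
flat.
\end{thm}

Different formulas are allowed at different points. The theorem applies, for
example, to the Fermat quartic and the Fermat quintic. It shows that $\phi$ is
not the output of any finite neural network with inputs $Z_a\bar Z_b/|Z|^2$
and activation functions such as $\tanh$, softplus, GELU or $\sin$.

The second theorem allows singularities. We say that a function or tensor $u$
is \emph{of finite type} if its components and all their derivatives generate
a field of finite transcendence degree. This holds if $u$ is Noetherian at one
point, so it holds if $u$ is given on some open set by any finite expression in
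the functions listed above. The metric extends holomorphically to a
neighborhood of the diagonal $X\subset X\times\bar X$. A complex hypersurface
there, with reduced equation $h=0$, is \emph{null} if
$\sum g^{i\bar j}\partial_ih\,\partial_{\bar j}h$ vanishes on it.

\begin{thm}\label{thm:null}
Let $X$ be simply connected and of positive dimension. Let $u=\phi$, or let
$u=g$ and assume $h^{1,1}(X)=1$. If $u$ is of finite type, then through some
point of $X$ there is a germ of a null hypersurface of $X\times\bar X$ on which
$u$ is nowhere Noetherian.
\end{thm}

If $v$ is real on $X$ and $dv\neq0$, the hypersurface $v=0$ is not null. So
Theorem \ref{thm:null} also excludes formulas whose only singularities are
those of expressions like $\sin v/v$ or $J_0(v)$ along such hypersurfaces. By
the Lefschetz theorem, we also get a statement about the metric itself.

\begin{cor}\label{cor:ci}
Let $X$ be a smooth Calabi--Yau complete intersection of dimension at least
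three in a projective space. There is a point of $X$ at which the coefficients
of its Ricci-flat metric are not all Noetherian.
\end{cor}

Two cases are not settled here. We do not exclude a formula which is singular
along a null hypersurface, such as $E\times\bar X$ for a divisor $E$ of $X$.
When $h^{1,1}>1$, we treat formulas for $\phi$, but not formulas for the
coefficients of $g$ alone.

The closest result in the literature is a theorem of Hulin \cite{Hu} (see also
\cite{AL}): a compact K\"ahler--Einstein submanifold of a projective space has
positive scalar curvature. It shows that the potentials $\log\sum|s_k|^2$ used
in \cite{Don} are never exactly Ricci-flat. Symbolic approximations of $\phi$
have been studied recently, for instance in \cite{CLN}. The construction of K3
metrics in \cite{KTZ} is an infinite process, so it is consistent with our
theorems.

Our use of normal coordinates is suggested by Song's work on jet bundles \cite{So}, which builds on
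\cite{Ka}. Song splits the bundle of jets by means of the forms
$\sum_i g_{i\bar j}dx^i$ and their holomorphic derivatives. In the compact
Ricci-flat case, a Bochner argument carried along a filtration shows that the
global holomorphic sections are parallel, and the curvature then decides which
parallel sections occur. Our proof has two steps. First, a formula
confines the jets of $u$ to a finite dimensional algebraic variety. The
directions in this variety transverse to the jets of $u$ give global harmonic
functions or forms, and the Bochner principle forces them to leave $g$ fixed.
So $g$ is algebraic. Second, the forms $\sum_i g_{i\bar j}dx^i$ then live on a
family of finite covers of $X$. Using the Hodge filtration, we replace them by
holomorphic forms, and then by parallel ones. These trivialize a pullback of
the cotangent bundle, and the curvature has to vanish.

Section 2 collects the facts about Noetherian functions that we need. The first
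step is carried out in section 3. Section 4 contains three lemmas on
cohomology, which are used for the second step in section 5. The theorems are
proved in section 6.

\section{Noetherian functions}

\subsection{The complexified metric.}
Let $X$ be a connected projective manifold of dimension $n\ge1$, let $\bar X$
be its conjugate, and put $B=X\times\bar X$. We identify $X$ with the diagonal.
Let $K=\C(B)$ be the field of rational functions. For $b\in B$, let $\cO_b$ be
the ring of holomorphic germs at $b$ and $\cM_b$ its field of fractions.

All local coordinates are algebraic, that is, regular functions on an affine
open set whose differentials form a basis. Coordinates $x^i$ on $X$ give
coordinates $x^i,\bar y^j$ on $B$. The corresponding derivations are
$\partial_i,\partial_{\bar j}$, and $\partial_a$ denotes any one of them.

By elliptic regularity, $\phi$ and $g$ are real analytic. So they extend
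holomorphically to a connected neighborhood $N$ of $X$ in $B$, on which $g$ is
nondegenerate. The form $\omega_0$ has coefficients in $K$. If $X$ is simply
connected, it has a parallel holomorphic volume form
$\Omega=\varrho(x)\,dx^1\wedge\cdots\wedge dx^n$ with $\varrho$ rational. After
scaling $\Omega$, we have on $N$
\begin{equation}\label{eqn:MA}
\partial_kg_{i\bar j}=\partial_ig_{k\bar j},\qquad
\partial_{\bar l}g_{i\bar j}=\partial_{\bar j}g_{i\bar l},\qquad
\det(g_{i\bar j})=\varrho(x)\bar\varrho(\bar y)\in K.
\end{equation}

\subsection{Chains.}
A \emph{chain} at $b$ is a finitely generated $\C$-subalgebra of $\cO_b$ which
contains the coordinates and is stable under all $\partial_a$. A germ is
Noetherian if it lies in a chain. The same definition applies on any smooth
variety. A tensor is Noetherian if its components are.

\begin{lemma}\label{lem:chain}
The Noetherian germs at $b$ form an algebra which contains the regular
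functions and does not depend on the coordinates. It is closed under inversion
of units, under primitives of closed one-forms, and under composition with
Noetherian germs on $\C^r$. A germ which is Noetherian at $b$ is Noetherian at
all nearby points.
\end{lemma}

\begin{proof}
Two chains generate a chain. The ring $\C[O]$ of an affine coordinate
neighborhood $O$ of $b$ is a chain. If $O$ is small, the derivations of two
coordinate systems are $\C[O]$-linear combinations of each other. A chain
remains a chain if we adjoin the inverse of an element not vanishing at $b$, or
a primitive of a closed one-form with coefficients in it. If $f_1,\dots,f_r$
lie in a chain and $G_1,\dots,G_m$ generate a chain on $\C^r$ at $f(b)$, we may
adjoin the germs $G_l(f_1,\dots,f_r)$. Finally, the generators of a chain and
the equations for their derivatives extend to a neighborhood of $b$.
\end{proof}

Let $u$ be $\phi$ or $g$. Let $L$ be the field of meromorphic functions on $N$
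generated over $K$ by the components of $u$ and all their derivatives. Since
$N$ is connected, $L$ embeds in $\cM_b$ for every $b\in N$. By definition, $u$
is of finite type if $L$ has finite transcendence degree over $K$.

\begin{lemma}\label{lem:generic}
If $u$ is Noetherian at one point of $N$, it is of finite type. If $u$ is of
finite type, then near each $b\in N$ there is a holomorphic function
$h\not\equiv0$ such that $u$ is Noetherian wherever $h\neq0$.
\end{lemma}

\begin{proof}
In the first case, $L$ lies in the field of fractions of a chain.

For the second, take an affine coordinate neighborhood $O$ of $b$. Let $R_k$ be
generated over $\C[O]$ by the derivatives of $u$ of order at most $k$, and let
$L_k$ be its field of fractions. For some $k$, $L_{k+1}$ is algebraic over
$L_k$. We have $\partial_aL_k\subset L_{k+1}$. Differentiating minimal
polynomials over $L_k$ gives $\partial_aL_{k+1}\subset L_{k+1}$. Let
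$h\in R_{k+1}$ be a common denominator for the derivatives of the generators of
$R_{k+1}$. Then $R_{k+1}[1/h]$ is a chain at every point of $O\cap N$ where
$h\ne0$.
\end{proof}

\section{Variations of a formula}

In this section $X$ and $u$ are as in Theorem \ref{thm:null}, and $L$ has
finite transcendence degree $d$ over $K$. We linearize the differential
equations satisfied by $u$, as is usual in differential Galois theory.

\subsection{The local system of variations.}
The space $\Der_K(L,\cM_b)$ of $K$-linear derivations has dimension $d$ over
$\cM_b$. Let $\cD_b$ be the complex subspace of the derivations which commute
with all $\partial_a$. An element $\delta\in\cD_b$ is determined by $\delta u$.
If $u=g$, then $\delta u$ is a tensor of the same kind, because the transition
functions lie in $K$.

Elements of $\cD_b$ which are independent over $\C$ are independent over
$\cM_b$. Indeed, take a shortest relation $\sum f_l\delta_l=0$ with $f_1=1$.
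Its commutator with $\partial_a$ is the shorter relation
$\sum(\partial_af_l)\delta_l=0$, so all $f_l$ are constant. Thus
$\dim_\C\cD_b\le d$.

We call $b\in N$ \emph{regular} if $\dim_\C\cD_b=d$ and $\delta u$ is
holomorphic at $b$ for all $\delta\in\cD_b$. In that case $\cD_b$ spans
$\Der_K(L,\cM_b)$. Suppose that $\delta u$ extends holomorphically to a
connected open set. For $f\in L$, the chain rule expresses $\delta f$ through
the derivatives of $u$ and $\delta u$. So $\delta$ extends to a derivation with
values in the meromorphic functions on that set. Hence the regular points form
an open set, on which the germs $\delta u$ form a local system of rank $d$.

\begin{lemma}\label{lem:regular}
If $u$ is Noetherian at $b$, then $b$ is regular.
\end{lemma}

\begin{proof}
Let $R$ be a chain containing the components of $u$ and the ring $A=\C[O]$ of
an affine coordinate neighborhood. Let $F$ be its field of fractions, so
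$K\subset L\subset F\subset\cM_b$. The $\cO_b$-module
$\mathcal E=\Der_A(R,\cO_b)$ is finitely generated, since a derivation is
determined by its values on generators. It has the integrable connection
$$\nabla_a\delta=\partial_a\circ\delta-\delta\circ\partial_a .$$
A finitely generated $\cO_b$-module with an integrable connection is free and
has a basis of horizontal elements \cite[I.2]{De1}. Let
$\delta_1,\dots,\delta_e$ be such a basis of $\mathcal E$.

By clearing denominators, the $\delta_l$ span $\Der_K(F,\cM_b)$ over $\cM_b$.
In characteristic zero, every derivation of $L$ with values in $\cM_b$ extends
to $F$. So the restrictions of the $\delta_l$ span $\Der_K(L,\cM_b)$. They lie
in $\cD_b$, and $\delta_lu$ is holomorphic. Their complex span has dimension at
least $d$, so it is $\cD_b$.
\end{proof}

\subsection{The linearized equation.}
Apply $\delta\in\cD_b$ to (\ref{eqn:MA}). We get
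\begin{equation}\label{eqn:lin}
\partial_k\delta g_{i\bar j}=\partial_i\delta g_{k\bar j},\qquad
\partial_{\bar l}\delta g_{i\bar j}=\partial_{\bar j}\delta g_{i\bar l},\qquad
\sum g^{i\bar j}\delta g_{i\bar j}=0.
\end{equation}
If $u=\phi$, then $\delta g_{i\bar j}=\partial_i\partial_{\bar j}\delta\phi$,
since $\omega_0$ has coefficients in $K$. So
\begin{equation}\label{eqn:harm}
\sum g^{i\bar j}\partial_i\partial_{\bar j}\delta\phi=0.
\end{equation}
If $u=g$, the first two equations of (\ref{eqn:lin}) give
$\partial_k\partial_{\bar l}\delta g_{i\bar j}
=\partial_i\partial_{\bar j}\delta g_{k\bar l}$.
We contract with $g^{k\bar l}$ and use the third equation, differentiated
twice. This expresses
$\sum g^{k\bar l}\partial_k\partial_{\bar l}\delta g_{i\bar j}$ through
$\delta g$ and its first derivatives.

In both cases $\delta u$ satisfies a linear second order system with
holomorphic coefficients and scalar principal part
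$\sum g^{k\bar l}\partial_k\partial_{\bar l}$. Its characteristic
hypersurfaces are the null ones. The next lemma uses the argument of Zerner's
continuation theorem \cite{Z}.

\begin{lemma}\label{lem:remove}
Let $O\subset N$ be a coordinate ball and $H\subset O$ a hypersurface such that
all points of $O\setminus H$ are regular. Suppose that each irreducible
component of $H$ is not null or contains a regular point. Then all points of
$O$ are regular.
\end{lemma}

\begin{proof}
We claim that each component $H_l$ contains a smooth point of $H$ across which
all branches of all $\delta u$ extend holomorphically. If $H_l$ contains a
regular point, this holds because the regular set is open.

Otherwise choose a smooth point of $H$ on $H_l$ where $H_l$ is not
characteristic. Take holomorphic coordinates $(w_1,w')$ centered there, with
$H=\{w_1=0\}$, and a small polydisc $D$ in $w'$. For small $\epsilon\ne0$, each
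branch of $\delta u$ is holomorphic near $\{\epsilon\}\times D$. By the linear
Cauchy--Kovalevskaya theorem (see \cite[\S9.4]{Ho}), it extends to
$\{|w_1-\epsilon|<c\}\times\frac12D$. Here $c>0$ depends only on the system and
on $D$. Taking $|\epsilon|<c$ proves the claim.

The group $\pi_1(O\setminus H)$ is generated by the conjugates of one small loop
around each $H_l$. By the claim, these loops act trivially on the local system.
So every $\delta u$ is single valued on $O\setminus H$. The smooth points of
$H$ lying on $H_l$ form a connected set. The subset across which $\delta u$
extends is nonempty and open. It is also closed, since the negative Laurent
coefficients of $\delta u$ in a transverse coordinate are holomorphic along
$H_l$. Hence $\delta u$ extends across the smooth locus of $H$, and by Hartogs'
theorem to all of $O$.
\end{proof}

\begin{prop}\label{prop:alg}
If every point of $X$ is regular, then the coefficients $g_{i\bar j}$ are
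algebraic over $K$.
\end{prop}

\begin{proof}
Fix $b\in X$ and $\delta\in\cD_b$. Since $X$ is simply connected, the local
system of variations is constant on $X$. So $\delta u$ extends to a real
analytic, complex valued function or tensor on $X$.

If $u=\phi$, then $\delta\phi$ is harmonic by (\ref{eqn:harm}). It is therefore
constant, and $\delta g=0$. If $u=g$, then $\delta\omega$ is a closed
$(1,1)$-form with zero trace, by (\ref{eqn:lin}). As $h^{1,1}=1$, we can write
$\delta\omega=c\,\omega+i\partial\bpartial\psi$. Taking the trace and
integrating gives $c=0$. Then $\psi$ is harmonic, and again $\delta g=0$.

Since $\cD_b$ spans $\Der_K(L,\cM_b)$, every $K$-derivation of $L$ annihilates
the $g_{i\bar j}\in L$. So these elements are algebraic over $K$.
\end{proof}

\section{Holomorphic and parallel forms}

\subsection{Passing to holomorphic forms.}
The first lemma takes a graded piece of the Hodge filtration.

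\begin{lemma}\label{lem:hol}
Let $F$ be a projective manifold and $\alpha_1,\dots,\alpha_n$ closed
meromorphic one-forms on $F$. If $\Psi=\alpha_1\wedge\cdots\wedge\alpha_n$ is
holomorphic, then $\Psi$ is a product of $n$ holomorphic one-forms.
\end{lemma}

\begin{proof}
Holomorphic forms are birational invariants. So we may assume that the
$\alpha_j$ are holomorphic on $U=F\setminus D$, where $D$ is a normal crossing
divisor. The cohomology ring of $U$ is the hypercohomology of the logarithmic
complex $\Omega_F^\bullet(\log D)$ \cite[3.1]{De2}. The projection of this
complex to $\cO_F$ is multiplicative, and gives a ring homomorphism
$$e:H^*(U,\C)\to H^*(F,\cO_F).$$
On classes restricted from $F$, it takes the component of type $(0,k)$.

Complex conjugation identifies $H^k(F,\cO_F)$ with $H^0(F,\Omega^k_F)$,
compatibly with products. So $\rho(a)=\overline{e(\bar a)}$ is a homomorphism
of $\C$-algebras from $H^*(U,\C)$ to the holomorphic forms on $F$, and
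$\rho[\Psi]=\Psi$. Thus
$\Psi=\rho[\alpha_1]\wedge\cdots\wedge\rho[\alpha_n]$.
\end{proof}

\subsection{Passing to parallel forms.}
Let $q:Y^0\to S$ be a smooth projective morphism with $n$-dimensional fibres
$F_y$, over a connected base. The fibres may be disconnected. Fix a K\"ahler
form $\kappa$ on $Y^0$. For $k=1$ and $k=n$, the Hermitian form
$$Q_k(a,b)=i^{k^2}\int_{F_y}a\wedge\bar b\wedge\kappa^{n-k}$$
on $H^k(F_y,\C)$ is nondegenerate and parallel for the Gauss--Manin connection.
It is positive on $H^{k,0}$, and different Hodge types are orthogonal.

Let $\cU^k_y\subset H^k(F_y,\C)$ consist of the classes which stay of type
$(k,0)$ under parallel transport along every path in $S$. These spaces form a
unitary local system $\cU^k$; it is the flat summand in Fujita's decomposition
\cite{Fu}. We identify its elements with holomorphic forms on the fibres.

\begin{lemma}\label{lem:flat}
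If $\Psi\in\cU^n_y$ is a product of $n$ classes of degree one, then it is a
product of $n$ elements of $\cU^1_y$.
\end{lemma}

\begin{proof}
Fix $a_2,\dots,a_n\in H^1(F_y,\C)$ and $v\in\cU^n_y$. There is a unique
$v'\in H^1(F_y,\C)$ with
$$Q_n(a\wedge a_2\wedge\cdots\wedge a_n,v)=Q_1(a,v')\qquad\text{for all }a.$$
This identity is preserved by parallel transport. On every fibre, $v$ has type
$(n,0)$, so the left side vanishes for $a\in H^{0,1}$. Hence $v'$ has type
$(1,0)$ on every fibre, that is, $v'\in\cU^1_y$. It follows that a product of
$n$ classes of degree one is orthogonal to $\cU^n_y$ as soon as one factor is
orthogonal to $\cU^1_y$.

Now let $\Psi=a_1\wedge\cdots\wedge a_n$, and let $\beta_j$ be the orthogonal
projection of $a_j$ to $\cU^1_y$. Expanding the product, we see that
$\Psi-\beta_1\wedge\cdots\wedge\beta_n$ is orthogonal to $\cU^n_y$. It also
lies in $\cU^n_y$, where $Q_n$ is positive. So it is zero.
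\end{proof}

\begin{lemma}\label{lem:inj}
Let $\varpi:P\to T$ be a flat principal bundle over a compact manifold, whose
structure group $G$ is a compact Lie group. Then
$\varpi^*:H^*(T,\mathbb R)\to H^*(P,\mathbb R)$ is injective.
\end{lemma}

\begin{proof}
We have $P=\tilde T\times_{\pi_1(T)}G$, where $\pi_1(T)$ acts on $G$ by left
translations. A left invariant volume form of total mass one on $G$ descends to
a closed form $\nu$ on $P$. Integration over the fibres sends
$\varpi^*a\wedge\nu$ to $a$.
\end{proof}

\section{Normal coordinates and Chern classes}

For fixed $\bar y$, consider the one-forms
\begin{equation}\label{eqn:alpha}
\alpha_j=\sum_ig_{i\bar j}(x,\bar y)\,dx^i,\qquad 1\le j\le n.
\end{equation}
Up to a linear change, they are the differentials of Bochner's normal
coordinates centered at $y$ \cite{Bo}. Their derivatives along arcs are the
frames by which the jet bundles are split in \cite[\S4]{So}. By
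(\ref{eqn:MA}),
\begin{equation}\label{eqn:wedge}
d\alpha_j=0,\qquad
\alpha_1\wedge\cdots\wedge\alpha_n=\bar\varrho(\bar y)\,\Omega .
\end{equation}

Throughout this section $X$ is simply connected, and the $g_{i\bar j}$ are
assumed to be algebraic over $K$. We will reach a contradiction.

\begin{lemma}\label{lem:cover}
There are a connected projective manifold $Y$, a generically finite morphism
$(p,q):Y\to X\times\bar X$, and an open embedding $s:N\to Y$ which is a section
of $(p,q)$, such that the $g_{i\bar j}$ are pullbacks by $s$ of rational
functions on $Y$.
\end{lemma}

\begin{proof}
Let $\pi:Y_1\to B$ be the normalization of $B$ in the field $K(g_{i\bar j})$.
This field consists of meromorphic functions on $N$. Those which are integral
over the regular functions on an affine open set $O\subset B$ are locally
bounded on $O\cap N$, hence holomorphic there. This defines a holomorphic
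section $s:N\to Y_1$.

Its image is a closed analytic subset of full dimension in the normal space
$\pi^{-1}(N)$. So it is a connected component of $\pi^{-1}(N)$. Thus $s$ is an
open embedding into the smooth locus of $Y_1$. Let $Y$ be a resolution of $Y_1$
which is an isomorphism over the smooth locus.
\end{proof}

Fix a K\"ahler form $\kappa$ on $Y$. Let $S\subset\bar X$ be a dense Zariski
open set over which $q$ is smooth, and use the notation of section 4 for the
family over $S$.

\begin{lemma}\label{lem:beta}
There are $y_0\in S$ and $\beta_1,\dots,\beta_n\in\cU^1_{y_0}$ whose parallel
transports along any path in $S$ satisfy
$$\beta_1\wedge\cdots\wedge\beta_n=p^*\Omega$$
as holomorphic forms on the fibre over the end point.
\end{lemma}

\begin{proof}
The identities (\ref{eqn:MA}) hold in the function field of $Y$. For general
$y_0$, the forms (\ref{eqn:alpha}) are therefore meromorphic on each component
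of $F_{y_0}$ and satisfy (\ref{eqn:wedge}), with $\bar\varrho$ finite and
nonzero at $y_0$. By Lemma \ref{lem:hol}, $p^*\Omega$ is a product of $n$
holomorphic one-forms on $F_{y_0}$.

The form $p^*\Omega$ is holomorphic on all of $Y$. So its restrictions to the
fibres give a parallel section of $\cU^n$. Lemma \ref{lem:flat} now gives the
$\beta_j$. The identity is preserved by parallel transport in cohomology, and a
holomorphic form is determined by its class.
\end{proof}

We next extend these forms across the singular fibres, near the diagonal.

\begin{lemma}\label{lem:base}
There are a connected projective manifold $T$, a generically finite surjective
morphism $\tau:T\to\bar X$, and a dense Zariski open set
$T^0\subset\tau^{-1}(S)$, such that $\tau^*\cU^1$ extends from $T^0$ to a
unitary local system $\cU$ on $T$.
\end{lemma}

\begin{proof}
Let $T^0\to S$ be a connected finite \'etale cover on which the monodromy of
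$H^1(F_y,\mathbb Z)$ is trivial modulo $3$. Choose a smooth projective
compactification $T$ with normal crossing boundary, on which the map to
$\bar X$ is a morphism.

By the monodromy theorem \cite[(4.5)]{Sch}, the eigenvalues $\zeta$ of the
monodromy around a boundary component are roots of unity. The number
$(\zeta-1)/3$ is an algebraic integer, and all its conjugates have absolute
value less than one. So $\zeta=1$. On $\cU^1$ this monodromy is both unipotent
and unitary, hence trivial. Thus the local system extends to $T$.
\end{proof}

Define the smooth map $\mu:T\to X$ by $\mu(t)=\overline{\tau(t)}$. It has
nonzero degree. For $t\in T^0$, the map $s_t(x)=s(x,\tau(t))$ embeds a
neighborhood of $\mu(t)$ in the fibre $F_{\tau(t)}$, and $p\circ s_t$ is the
identity. Put
$$\ev_t:\cU_t\to T^*_{\mu(t)}X,\qquad \ev_t(\beta)=(s_t^*\beta)(\mu(t)),$$
where $T^*X$ is the holomorphic cotangent bundle.

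\begin{lemma}\label{lem:ev}
The map $\ev$ extends to a smooth bundle map $\cU\to\mu^*T^*X$ over $T$.
\end{lemma}

\begin{proof}
Let $t_0\in T$. Choose a coordinate ball $O$ around $\mu(t_0)$ and a simply
connected neighborhood $O'$ of $t_0$, such that $O\times\tau(O')$ is relatively
compact in $N$. Let $\beta$ be a parallel section of $\cU$ on $O'$.

Over $O'\cap T^0$, $\beta$ is a holomorphic section of the Hodge bundle. So the
coefficients of $s_t^*\beta_t$ are holomorphic functions of
$(x,t)\in O\times(O'\cap T^0)$. Since $s$ is an open embedding, there is $c>0$
with $s_t^*\kappa\ge c\,\omega$ on $O$ for all these $t$. Hence
$$c^{n-1}\int_O i\,s_t^*\beta_t\wedge\overline{s_t^*\beta_t}\wedge\omega^{n-1}
\le Q_1(\beta_t,\beta_t).$$
The right side does not depend on $t$. By the mean value inequality, the
coefficients of $s_t^*\beta_t$ are bounded on compact subsets of $O$, uniformly
in $t$. By Riemann's extension theorem they extend holomorphically to
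$O\times O'$. Now put $x=\mu(t)$.
\end{proof}

\begin{prop}\label{prop:chern}
On a simply connected projective manifold of positive dimension, the
coefficients of a Ricci-flat K\"ahler metric are not all algebraic over $K$.
\end{prop}

\begin{proof}
Suppose that they are, and keep the notation above. Choose a base point
$t_0\in T^0$ over $y_0$. Let $G$ be the closure of the monodromy group of $\cU$
in the unitary group of $\cU_{t_0}$, and let $\varpi:P\to T$ be the associated
flat principal $G$-bundle. A point of $P$ over $t$ is an isometry
$\gamma:\cU_{t_0}\to\cU_t$. The parallel transports along paths in $T^0$ are
dense in $P$. By Lemmas \ref{lem:beta} and \ref{lem:ev} and continuity,
$$\ev_t(\gamma\beta_1)\wedge\cdots\wedge\ev_t(\gamma\beta_n)=\Omega(\mu(t))$$
for all $\gamma\in P$. Since $\Omega$ has no zeros, the $n$ sections
$\gamma\mapsto\ev_t(\gamma\beta_j)$ trivialize $\varpi^*\mu^*T^*X$.

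On real cohomology, $\varpi^*$ is injective by Lemma \ref{lem:inj}, and $\mu^*$
is injective because $\mu$ has nonzero degree. Therefore $c_2(X)=0$ in
$H^4(X,\mathbb R)$.

For a Ricci-flat K\"ahler metric with $n\ge2$, the integral
$\int_Xc_2(X)\wedge\omega^{n-2}$ is a positive multiple of the squared $L^2$
norm of the curvature \cite[Chapter IV, \S4]{Ko}. So $g$ is flat. This also
holds for $n=1$. But a compact flat manifold of positive dimension is not
simply connected.
\end{proof}

\section{Proofs of the theorems}

\begin{proof}[Proof of Theorem \ref{thm:null}]
Suppose that there is no such germ. Let $b\in X$, and take $h$ as in Lemma
\ref{lem:generic}. Choose a ball $O$ around $b$ so small that the irreducible
components of $H=\{h=0\}\cap O$ represent the irreducible components of the
germ of $H$ at $b$. (If $h(b)\ne0$, then $H$ is empty.)

By Lemma \ref{lem:regular}, the points of $O\setminus H$ are regular. By
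assumption, each null component of $H$ contains a point where $u$ is
Noetherian, and such a point is regular. By Lemma \ref{lem:remove}, $b$ is
regular. So every point of $X$ is regular. By Proposition \ref{prop:alg}, the
$g_{i\bar j}$ are algebraic over $K$. This contradicts Proposition
\ref{prop:chern}.
\end{proof}

By Lemma \ref{lem:generic}, it follows that $u$ cannot be Noetherian at every
point of $X$ under the hypotheses of Theorem \ref{thm:null} on $X$ and $u$. For
$u=g$ this gives Corollary \ref{cor:ci}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
By the decomposition theorem \cite{Be}, $X$ has a finite \'etale cover which is
holomorphically isometric to $A\times X'$, where $A$ is a flat abelian variety
and $X'$ is simply connected and Ricci-flat. Algebraic coordinates pull back to
algebraic coordinates on the cover. So $\phi$ is Noetherian at a point if and
only if its pullback is Noetherian at a point above it.

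Suppose that $g$ is not flat and $\phi$ is Noetherian everywhere. Then
$\dim X'>0$. Fix $a\in A$. On $\{a\}\times X'$, the form $\omega$ is Ricci-flat,
$\omega_0$ has the form (\ref{eqn:ref}), and the potential is the restriction
of $\phi$. In product coordinates a chain restricts to a chain. So this
potential is Noetherian at every point of $X'$, which contradicts Theorem
\ref{thm:null}.

Conversely, suppose that $g$ is flat. We may assume $X=A=\C^n/\Lambda$, with
linear coordinates $z$. The sections $s_{jk}$ are theta functions
$\theta_{jk}(z)$. Each $\log\sum_k|\theta_{jk}|^2$ is the sum of a periodic
function and a polynomial of degree two in $z,\bar z$. The function
$$\phi+\sum_jt_j\log\sum_k|\theta_{jk}|^2$$
has constant complex Hessian. So its periodic part is constant, and it is a
polynomial in $z,\bar z$.

The $z_l$ are primitives of regular one-forms, so they are Noetherian. Given a
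point and an index $j$, choose $\theta=\theta_{jk_0}$ not vanishing there. Then
$$\log\sum_k|\theta_{jk}|^2
=\log\sum_k|\theta_{jk}/\theta|^2+\log\theta+\overline{\log\theta}.$$
The quotients $\theta_{jk}/\theta$ and the second derivatives of $\log\theta$
with respect to $z$ are periodic and meromorphic. So they are rational
functions on $A$, regular at the given point. By Lemma \ref{lem:chain}, all
three terms are Noetherian, and so is $\phi$.
\end{proof}

\end{document}
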